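\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,enumitem,bbm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\opm}{M}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\mathbbm k}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\mat}[1]{\opm_{#1}(\kk)}
\newcommand{\herm}[1]{\opm_{#1}(\kk)_{\operatorname{sa}}}
\newcommand{\allh}{\mathcal{M}^g_{\operatorname{sa}}}
\newcommand{\px}{\kk\langle x\rangle}
\newcommand{\rx}{\kk(\!\langle x\rangle\!)}

\newtheorem{thm}{Theorem}[section]
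\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Regularity and positivity via a theorem of the alternative]{Regularity and positivity of noncommutative rational functions via a theorem of the alternative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klep, Pascoe and Vol\v{c}i\v{c} proved that a noncommutative rational function is defined at all tuples of self-adjoint matrices exactly when the pencil in its minimal realization is free elliptic, and that such a function is a sum of hermitian squares whenever it is positive. We give short proofs of both results. They rest on one fact of linear algebra: a positive definite matrix orthogonal to all ellipticity certificates of a pencil is the Gram matrix of a kernel vector of that pencil. The argument shows that a positive function with a realization $c^*L^{-1}b$ of size $d$ is a sum of $d+1$ hermitian squares of linear combinations of $1$ and the entries of $L^{-1}b$. One more paragraph extends this to functions with singularities.
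\end{abstract}

\maketitle

\section{Introduction}

Fix $\kk\in\{\R,\C\}$ and freely noncommuting variables $x=(x_1,\dots,x_g)$. Noncommutative rational functions are the elements of the free skew field $\rx$ \cite{Ami,Coh}, and they can be evaluated at tuples of matrices of any size. A function $r$ is \emph{regular} if it is defined at every self-adjoint tuple, and \emph{positive} if its values at the self-adjoint tuples in its domain are positive semidefinite. Both properties can be studied through a \emph{realization}
\[
r=c^*L^{-1}b,\qquad L=A_0+A_1x_1+\cdots+A_gx_g,
\]
in which $b,c$ are constant vectors and the $A_j$ are constant matrices.

Klep, Pascoe and Vol\v{c}i\v{c} \cite{KPV} described the pencils $L$ that occur for regular functions. They also extended the sum of squares theorem of Helton \cite{Hel} and McCullough \cite{McC} from polynomials to regular functions. Their results on pencils use the polynomial theorem and a Gelfand--Naimark--Segal (GNS) construction on matrix polynomials. Their result on positivity uses a second GNS construction, on products of subexpressions of $r$, together with a closedness theorem for a cone of sums of squares and an induction on the complexity of expressions.

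Later work widened the scope of these theorems. Rank certificates for pencils on other sets were obtained in \cite{HKMV,Vol19}, again by GNS constructions. Pascoe \cite{Pas} deduced the sum of squares theorem from the Positivstellensatz of Helton, Klep and Nelson \cite{HKN}. Vol\v{c}i\v{c} \cite{Vol21} removed the regularity assumption by adding an extension theorem for evaluations of pencils. Jindal, Klep and Vol\v{c}i\v{c} \cite{JKV} recently corrected that extension step and treated operator coefficients.

In this note we prove the theorems of \cite{KPV} without these tools. Our only input from convexity is that a subspace missing the cone of positive definite matrices lies in a hyperplane missing it. From the theory of $\rx$ we use only the three basic facts listed in Subsection \ref{ss:prelim}.

\subsection{Main results and outline}

Write $\real Y=\frac12(Y+Y^*)$. If a constant matrix $D$ makes $\real(DL)$ constant and positive semidefinite, then $D$ confines the kernel of $L(X)$ for every self-adjoint $X$. A pencil is \emph{free elliptic} if finitely many such steps leave no room for a kernel; see Definition \ref{d:ell}.

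\begin{thmA}\label{t:a}
A pencil $L$ of size $d\times e$ is free elliptic if and only if $L(X)$ has full rank for all self-adjoint tuples $X$. Tuples of size at most $\min\{d,e\}$ suffice.
\end{thmA}

This is Theorem \ref{t:ell}. Call $r$ \emph{strongly bounded} if, for some $\ve>0$, it is bounded on the set of all tuples $X$ in its domain with $\|X-X^*\|<\ve$.

\begin{thmA}\label{t:b}
A function $r\in\rx$ is regular if and only if it has a realization with a free elliptic pencil. It is strongly bounded if and only if it has a realization with $\real A_0\succ0$ and $\real A_j=0$ for $j>0$. In both cases the realization can be taken minimal.
\end{thmA}

See Theorem \ref{t:real}. Its proof includes the required fact that a minimal pencil has no singularities hidden from $r$.

\begin{thmA}\label{t:c}
A regular $r\in\rx$ is positive if and only if it is a sum of hermitian squares of regular functions. If $r$ has a realization of size $d$, then $d+1$ squares suffice.
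\end{thmA}

This is Theorem \ref{t:sos}. The point is that $r$ is a quadratic form with \emph{constant} coefficients in $1$ and the entries of $L^{-1}b$, and that these functions form a kernel vector of a pencil. So the lemma behind Theorem \ref{t:a} applies again. Theorem \ref{t:sing}, which is not needed for Theorems \ref{t:a}--\ref{t:c}, recovers the solution of Hilbert's 17th problem in \cite{Vol21,JKV}. Section \ref{sec5} contains an example.

\subsection{Sources of the ideas}

Apart from the bounds, the three statements are those of \cite{KPV}. So is the induction in Theorem \ref{t:ell}, which is a case of facial reduction \cite{BW}. The size bound in \cite{KPV} is $(g+1)e^2$ for $d\ge e$; the bound $e$ was reached for the related class of stable pencils in \cite{Vol19}. Lemma \ref{l:key} is what remains of the GNS constructions in those papers. Factoring a dual semidefinite solution to obtain a witness is a familiar device in systems theory \cite{Ran,BV}. The idea of treating $r$ as a form on the solutions of auxiliary relations is close to \cite{Pas}. Section \ref{sec3} adapts known arguments, which are credited there. We have not found the proofs in Section \ref{sec4}, or the bound $d+1$, in the literature.

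\section{Pencils of full rank}\label{sec2}

In this section we prove the key lemma and deduce Theorem \ref{t:a}.

\subsection{Notation}

Let $\herm{n}$ be the real space of self-adjoint $n\times n$ matrices with the inner product $\tr(SP)$, and let $\allh=\bigcup_n\herm{n}^g$. We write $\|\cdot\|$ for the operator norm (for a tuple, the maximum over its members) and $\|\cdot\|_2$ for the Frobenius norm. The variables are self-adjoint: $x_j^*=x_j$.

A {\bf pencil} of size $d\times e$ is $L=A_0+\sum_{j>0}A_jx_j$ with $A_j\in\mat{d\times e}$. Its value at $X\in\mat{n}^g$ is $L(X)=A_0\otimes I+\sum_{j>0}A_j\otimes X_j$. We identify $\kk^e\otimes\kk^n$ with $\mat{e\times n}$ by $u\otimes\xi\mapsto u\xi\tp$, and use square brackets for the action of operators on this space. Thus
\[
L(X)[W]=A_0W+\sum_{j>0}A_jWX_j\tp,\qquad \langle (S\otimes I)[W],W\rangle=\tr(SWW^*).
\]
The {\bf certificates} of $L$ are the constant matrices of the form $\real(DL)$. They form the real subspace
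\[
\cS(L)=\{\real(DA_0)\colon D\in\mat{e\times d},\ \real(DA_j)=0\text{ for }j>0\}\subseteq\herm{e}.
\]
If $S=\real(DL)\in\cS(L)$ and $X\in\allh$, then $\real\big((D\otimes I)L(X)\big)=S\otimes I$, so
\begin{equation}\label{e:easy}
\tr(SWW^*)=\real\langle D\,L(X)[W],W\rangle.
\end{equation}
In particular, $L(X)[W]=0$ implies $WW^*\in\cS(L)^\perp$.

\begin{defn}[{\cite[Definition 2.1]{KPV}}]\label{d:ell}
Let $d\ge e$. The pencil $L$ is {\bf strongly free elliptic} if $\cS(L)$ contains a positive definite matrix. It is {\bf free elliptic} if it is strongly free elliptic, or if $\cS(L)$ contains a nonzero singular $S\succeq0$ such that $LV$ is free elliptic, where the columns of $V$ are a basis of $\ker S$. For $d<e$ the definitions are applied to $L^*$.
\end{defn}

\subsection{Two lemmas}

The first lemma is the standard theorem of the alternative for semidefinite matrices.

\begin{lem}\label{l:alt}
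Let $\cT$ be a subspace of $\herm{e}$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item If $\cT$ contains no $S\succ0$, then $\cT^\perp$ contains a nonzero $P\succeq0$.
\item If $\cT$ contains no nonzero $S\succeq0$, then $\cT^\perp$ contains some $P\succ0$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), separating $\cT$ from the open convex cone of positive definite matrices gives $P\in\cT^\perp$ with $\tr(SP)>0$ for all $S\succ0$. Hence $0\ne P\succeq0$. Statement (2) is the contrapositive of (1) for $\cT^\perp$.
\end{proof}

The second lemma is a converse to the observation following \eqref{e:easy}. Here $d$ and $e$ are arbitrary.

\begin{lem}\label{l:key}
Let $P\in\cS(L)^\perp$. Then there are $Y_1,\dots,Y_g\in\herm{e}$ with
\begin{equation}\label{e:Y}
A_0P+\sum_{j>0}A_jY_j=0.
\end{equation}
If $\ve\ge0$, $P+\ve I\succ0$ and $W=(P+\ve I)^{1/2}$, then there is $X\in\herm{e}^g$ with
\[
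L(X)[W]=\ve A_0W^{-1}.
\]
In particular, if $P\succ0$, then $P=WW^*$ and $L(X)[W]=0$ for some $W$ and $X\in\herm{e}^g$.
\end{lem}

\begin{proof}
Let $\cU\subseteq\herm{e}^{g+1}$ be the subspace of all tuples $(\real(DA_0),\dots,\real(DA_g))$. For $Y=(Y_0,\dots,Y_g)\in\herm{e}^{g+1}$ we have
\[
\sum_{j\ge0}\tr\big(\real(DA_j)Y_j\big)=\real\tr\Big(D\sum_{j\ge0}A_jY_j\Big),
\]
so $Y\in\cU^\perp$ exactly when $\sum_{j\ge0}A_jY_j=0$. Put $\cP=\{Y_0\colon Y\in\cU^\perp\}$. A matrix $S$ is orthogonal to $\cP$ if and only if $(S,0,\dots,0)\in\cU$, that is, $S\in\cS(L)$. Hence $\cP=\cS(L)^\perp$, which gives \eqref{e:Y}. Now set $X_j=(W^{-1}Y_jW^{-1})\tp$. Then
\[
L(X)[W]=\Big(A_0W^2+\sum_{j>0}A_jY_j\Big)W^{-1}=\ve A_0W^{-1}.\qedhere
\]
\end{proof}

\subsection{Ellipticity and rank}

Since $L^*(X)=L(X)^*$ on $\allh$, it is enough to consider $d\ge e$.

\begin{thm}\label{t:ell}
For a pencil $L$ of size $d\times e$ with $d\ge e$, the following are equivalent:
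\begin{enumerate}[label={\rm(\roman*)}]
\item $L$ is free elliptic;
\item $L(X)$ is injective for all $X\in\allh$;
\item $L(X)$ is injective for all $X\in\allh$ of size at most $e$.
\end{enumerate}
\end{thm}

\begin{proof}
We use induction on $e$. The implication (ii)$\Rightarrow$(iii) is trivial.

(i)$\Rightarrow$(ii) Let $S\succeq0$ be the certificate in Definition \ref{d:ell}, and let $L(X)[W]=0$. By \eqref{e:easy}, $\tr(SWW^*)=0$, so $SW=0$. If $S\succ0$, then $W=0$. Otherwise $W=VW'$ with $(LV)(X)[W']=0$, and $W'=0$ by induction.

(iii)$\Rightarrow$(i) By (iii) and Lemma \ref{l:key}, $\cS(L)^\perp$ contains no positive definite matrix. By Lemma \ref{l:alt}(2), $\cS(L)$ then contains a nonzero $S\succeq0$. If $S\succ0$, we are done. Otherwise $LV$ inherits (iii), and so it is free elliptic by induction.
\end{proof}

\begin{thm}\label{t:strong}
For a pencil $L$ of size $d\times e$ with $d\ge e$, the following are equivalent:
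\begin{enumerate}[label={\rm(\roman*)}]
\item $L$ is strongly free elliptic;
\item there is $\delta>0$ with $L(X)^*L(X)\succeq\delta^2I$ for all $X\in\allh$;
\item there is $\delta>0$ with $L(X)^*L(X)\succeq\delta^2I$ for all $X\in\herm{e}^g$.
\end{enumerate}
\end{thm}

\begin{proof}
If $\real(DL)=S\succeq\lambda I$ with $\lambda>0$, then \eqref{e:easy} gives $\lambda\|W\|_2\le\|D\|\,\|L(X)[W]\|_2$. Hence (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is trivial. If (i) fails, Lemma \ref{l:alt}(1) gives a nonzero $P\succeq0$ in $\cS(L)^\perp$. For $\ve>0$, the pair $X,W$ from Lemma \ref{l:key} satisfies
\[
\|W\|_2^2\ge\tr P>0,\qquad \|L(X)[W]\|_2\le\sqrt\ve\,\|A_0\|_2.
\]
Letting $\ve\to0$ shows that (iii) fails.
\end{proof}

\section{Regular functions}\label{sec3}

In this section we pass from pencils to functions and prove Theorem \ref{t:b}.

\subsection{Background}\label{ss:prelim}

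A rational expression is built from scalars and variables by sums, products and inverses. It is defined at a matrix tuple if all the required inverses exist there. Among the expressions that are defined somewhere, two are identified if they agree wherever both are defined. The classes form $\rx$, and $\dom f$ is the set of tuples at which some representative of $f$ is defined. We use the following standard facts.
\begin{enumerate}[label={\rm(F\arabic*)}]
\item $\rx$ is a skew field with involution \cite{KVV12}. The functions defined at $X$ form a ring on which evaluation is a homomorphism. If $X\in\dom f$, then $f$ is defined and continuous near $X$, and $f^*(X^*)=f(X)^*$. If moreover $f(X)$ is invertible, then $X\in\dom f^{-1}$.
\item Finitely many elements of $\rx$ are always defined at a common tuple in $\allh$; see \cite[Remark 6.8]{Vol18}.\footnote{Consider the sum of representing expressions, whose domain is nonempty and Zariski open in some size. For $\kk=\C$, hermitian tuples are Zariski dense. For $\kk=\R$, choose $X$ such that $X$ and $X\tp$ lie in the domain. Conjugation by $\begin{psmallmatrix}I&iI\\ I&-iI\end{psmallmatrix}$ turns $X\oplus X\tp$ into a complex symmetric tuple, and real symmetric tuples are Zariski dense among these.}
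\item Every $r\in\rx$ has a {\bf realization} $r=c^*L^{-1}b$, where $b,c\in\kk^d$ and $L$ is a $d\times d$ pencil invertible over $\rx$ \cite{Coh,CR}.
\end{enumerate}
A realization is {\bf minimal} if its size $d$ is as small as possible. For a square pencil $L$ put $\Omega_L=\{X\colon\det L(X)\ne0\}$. The next three lemmas are known; see \cite[Lemma 3.9]{Vol17}, \cite{CHSY} and \cite{CR}, respectively, for the underlying ideas. We include their short proofs.

\begin{lem}\label{l:dom}
$X\in\Omega_L$ if and only if $L$ is invertible over $\rx$ and all entries of $L^{-1}$ are defined at $X$. In that case $L^{-1}(X)=L(X)^{-1}$.
\end{lem}

\begin{proof}
Let $X\in\Omega_L$. By the Cayley--Hamilton theorem there is a polynomial $p$ such that $N=p(L)L$ satisfies $N(X)=I$. In Gaussian elimination on $N$ every pivot takes the value $I$ at $X$. Hence $N^{-1}$ and $L^{-1}=N^{-1}p(L)$ exist and are defined at $X$. The rest follows by evaluating $L^{-1}L=I$.
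\end{proof}

\begin{lem}\label{l:ind}
Let $w_1,\dots,w_e$ be $\kk$-linearly independent elements of the span of $1$ and the entries of $L^{-1}$. Then $w_1(Z)\xi,\dots,w_e(Z)\xi$ are linearly independent for some $Z\in\Omega_L\cap\allh$ and some vector $\xi$.
\end{lem}

\begin{proof}
Choose $Z\in\Omega_L\cap\allh$ and $\xi$ so that $K=\{\alpha\in\kk^e\colon\sum_i\alpha_iw_i(Z)\xi=0\}$ has the least possible dimension. Suppose $0\ne\alpha\in K$, and let $f=\sum_i\alpha_iw_i\neq0$. Applying (F2) to $f^{-1}$ and the entries of $L^{-1}$ gives $Z'\in\Omega_L\cap\allh$ with $f(Z')$ invertible. For any $\xi'\ne0$ the pair $Z\oplus Z'$, $\xi\oplus\xi'$ has a smaller $K$, a contradiction.
\end{proof}

\begin{lem}\label{l:min}
Let $c^*L^{-1}b$ be a minimal realization of $r\ne0$. Then the entries of $v=L^{-1}b$ are $\kk$-linearly independent, and $b$ together with the columns of $A_1,\dots,A_g$ spans $\kk^d$.
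\end{lem}

\begin{proof}
Write $v=Vw$, where the entries of $w$ are a basis for the span of the entries of $v$, and $V\in\mat{d\times e}$ has rank $e$. Then $LV$ has rank $e$ over $\rx$, so some $e$ of its rows form an invertible pencil $ELV$. From $ELVw=Eb$ we get $r=c^*V(ELV)^{-1}Eb$, so $e=d$.

Next suppose $y^*b=0$ and $y^*A_j=0$ for all $j>0$. Then $y^*A_0v=y^*Lv=y^*b=0$, so $y^*A_0=0$ by independence. Hence $y^*L=0$ and $y=0$.
\end{proof}

\subsection{Minimal pencils}

We now recover $L^{-1}$ from the values of $r$ at block triangular tuples, following the method of \cite{KVV09,Vol17} and \cite[Lemma 3.6]{KPV}. Lemma \ref{l:ind} takes the place of power series, so we need not know in advance that $0\in\dom r$.

\begin{prop}\label{p:hidden}
Let $c^*L^{-1}b$ be a minimal realization of $r\ne0$. If $r$ is regular, then $\allh\subseteq\Omega_L$. If $r$ is strongly bounded, then $\allh\subseteq\Omega_L$ and $\|L(X)^{-1}\|$ is bounded on $\allh$.
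\end{prop}

\begin{proof}
Call a function $f=y^*L^{-1}z$ \emph{tame} if for every $X^0\in\allh$ there are $\ve,C>0$ such that
\[
\|f(X)\|\le C\qquad\text{for all }X\in\Omega_L\text{ with }\|X-X^0\|<\ve.
\]
In the strongly bounded case we also require $\ve$ and $C$ to be independent of $X^0$. In either case $r$ is tame, and linear combinations of tame functions are tame.

\smallskip
\emph{Claim. If $f=y^*L^{-1}b$ is tame, then so is $y^*L^{-1}z$ for every $z\in\kk^d$.}

By Lemma \ref{l:min} it suffices to treat $h=y^*L^{-1}A_ja$ with $j>0$ and $a\in\kk^d$. Apply Lemma \ref{l:ind} to the entries of $v=L^{-1}b$, and choose a row vector $\varphi$ with $\varphi\,v_i(Z)\xi=a_i$ for all $i$. Given $X\in\Omega_L$, a unit vector $\zeta$ and $t>0$, define $\widetilde X\in\Omega_L$ by
\[
\widetilde X_j=\begin{pmatrix}X_j&t\zeta\varphi\\0&Z_j\end{pmatrix},\qquad
\widetilde X_k=\begin{pmatrix}X_k&0\\0&Z_k\end{pmatrix}\quad(k\ne j).
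\]
The upper right block of $f(\widetilde X)$ sends $\xi$ to
\[
-t\,(y^*\otimes I)L(X)^{-1}(A_j\otimes\zeta\varphi)L(Z)^{-1}(b\otimes\xi)=-t\,h(X)\zeta.
\]
Let $\ve,C$ be constants for $f$ at $X^0\oplus Z$, and fix $t$ with $t\|\varphi\|<\ve/2$. If $\|X-X^0\|<\ve/2$, then $\|\widetilde X-X^0\oplus Z\|<\ve$, and so $\|h(X)\|\le C\|\xi\|/t$. This proves the claim.

\smallskip
Thus $c^*L^{-1}z$ is tame for all $z$. Its adjoint $z^*(L^*)^{-1}c$ is then tame with respect to $L^*$. The claim for the minimal realization $r^*=b^*(L^*)^{-1}c$ shows that every $z^*(L^*)^{-1}y$ is tame. Hence all entries of $L^{-1}$ are tame.

Finally, let $X^0\in\allh$ have size $n$, and take any $Z\in\Omega_L$, say of size $m$. Since $Z^{\oplus n}\in\Omega_L$, the set $\Omega_L$ is dense in $\mat{mn}^g$. So $L((X^0)^{\oplus m})$ is a limit of matrices whose inverses have norm at most $dC$, where $C$ is a common constant for the entries of $L^{-1}$ at $(X^0)^{\oplus m}$. Therefore $L(X^0)$ is invertible and $\|L(X^0)^{-1}\|\le dC$.
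\end{proof}

\subsection{Elliptic realizations}

Theorem \ref{t:b} is trivial for $r=0$, and otherwise it is contained in the following statement.

\begin{thm}\label{t:real}
Let $0\ne r\in\rx$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item If $r$ is regular, then the pencil of every minimal realization of $r$ is free elliptic. If some realization has a free elliptic pencil, then $r$ is regular.
\item The same holds with ``strongly bounded'' and ``strongly free elliptic''. A strongly free elliptic pencil in a realization can be normalized so that $\real A_0\succ0$ and $\real A_j=0$ for $j>0$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Combine Proposition \ref{p:hidden} with Theorem \ref{t:ell}. For the converse, combine Theorem \ref{t:ell} with Lemma \ref{l:dom}.

(2) The first assertion follows from Proposition \ref{p:hidden} and Theorem \ref{t:strong}. Conversely, let $L$ be strongly free elliptic, with $\delta$ as in Theorem \ref{t:strong}. If $\|X-X^*\|\sum_{j>0}\|A_j\|\le\delta$, then $\|L(X)-L(\real X)\|\le\delta/2$, so $\|L(X)^{-1}\|\le2/\delta$. Hence $r$ is strongly bounded. Lastly, if $\real(DL)$ is constant and positive definite, then $D$ is invertible and $r=c^*(DL)^{-1}(Db)$.
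\end{proof}

\section{Positive functions}\label{sec4}

In this section we apply Lemmas \ref{l:alt} and \ref{l:key} to a pencil built from a realization, and obtain Theorem \ref{t:c}.

\subsection{A quadratic form attached to a realization}

Fix a realization $r=c^*L^{-1}b$ of size $d$ and put $v=L^{-1}b$. Let $w$ be a column whose entries $w_1,\dots,w_e$ are a basis of $\spa_\kk\{1,v_1,\dots,v_d\}$, so $e\le d+1$. Write $v=Vw$ and $1=a^*w$ with constant $V$ and $a$, and define
\[
M=LV-ba^*,\qquad Q=\real(ac^*V)\in\herm{e}.
\]
Then $M$ is a $d\times e$ pencil with $Mw=0$. Consequently
\begin{equation}\label{e:gram}
w^*Qw=\real r,\qquad w^*Sw=0\quad\text{for all }S\in\cS(M).
\end{equation}
Suppose that $X\in\Omega_L\cap\allh$ and $M(X)[W]=0$, and let $\eta=(a^*\otimes I)[W]$. Then $L(X)[VW]=b\otimes\eta$, so $(c^*V\otimes I)[W]=r(X)\eta$ and
\begin{equation}\label{e:value}
\tr(QWW^*)=\real\langle r(X)\eta,\eta\rangle.
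\end{equation}
Finally, take $Z$ and $\xi$ for $w_1,\dots,w_e$ as in Lemma \ref{l:ind}, and let $W_0$ be the matrix with rows $(w_i(Z)\xi)\tp$. It has rank $e$, and $M(Z)[W_0]=0$. By \eqref{e:easy}, the matrix $P_0=W_0W_0^*\succ0$ lies in $\cS(M)^\perp$.

\begin{prop}\label{p:dich}
Let $r\ne0$ be positive. Then at least one of the following holds:
\begin{enumerate}[label={\rm(\alph*)}]
\item $Q+\cS(M)$ contains some $G\succeq0$; in this case $r=w^*Gw$ is a sum of $e$ hermitian squares of linear combinations of $w_1,\dots,w_e$;
\item $\cS(M)^\perp$ contains some $P\succ0$ with $\tr(QP)<0$.
\end{enumerate}
\end{prop}

\begin{proof}
The function $r-r^*$ vanishes at all self-adjoint tuples in $\dom r$, so it is zero by (F2). The second assertion of (a) thus follows from \eqref{e:gram} by factoring $G$.

Since $r$ is a nonzero linear combination of the $w_i$, we have $r(Z)\xi\ne0$. As $r(Z)\succeq0$, \eqref{e:value} gives $\tr(QP_0)=\langle r(Z)\xi,\xi\rangle>0$.

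Now apply Lemma \ref{l:alt}(2) to $\cT=\R Q+\cS(M)$. If $\cT$ contains a nonzero matrix $tQ+S\succeq0$, then $0<\tr((tQ+S)P_0)=t\tr(QP_0)$. So $t>0$, and (a) holds with $G=Q+S/t$. Otherwise $\cT^\perp$ contains some $P_1\succ0$, and (b) holds with $P=P_1-\ve P_0$ for small $\ve>0$.
\end{proof}

\subsection{Sums of squares for regular functions}

\begin{thm}\label{t:sos}
Let $r\in\rx$ be regular, with a minimal realization of size $d$. Then $r$ is positive if and only if $r=\sum_{k=1}^{d+1}s_k^*s_k$ for some regular $s_k\in\rx$.
\end{thm}

\begin{proof}
Such a sum is clearly positive. Conversely, let $r\neq 0$ be positive, and use the minimal realization above. Then $\allh\subseteq\Omega_L$ by Proposition \ref{p:hidden}, so the $w_i$ are regular by Lemma \ref{l:dom}. If $P$ were as in (b), Lemma \ref{l:key} would give $X\in\allh$ and $W$ with $M(X)[W]=0$ and $WW^*=P$. Then $\tr(QP)\ge0$ by \eqref{e:value}, a contradiction. So (a) holds.
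\end{proof}

\subsection{Allowing singularities}

To exclude (b) we only needed the tuple $X$ to lie in $\Omega_L$. In general this can be arranged by mixing in a small multiple of $Z$. As in \cite{Vol21}, we homogenize the pencil, but no extension theorem is required.

\begin{thm}\label{t:sing}
Let $r=c^*L^{-1}b$ be any realization, of size $d$, of a positive $r\in\rx$. Then $r$ is a sum of $d+1$ hermitian squares of linear combinations of $1$ and the entries of $L^{-1}b$.
\end{thm}

\begin{proof}
Let $r\ne0$, and suppose that $P$ is as in (b). Write $M=M_0+\sum_{j>0}M_jx_j$. Lemma \ref{l:key} gives self-adjoint $Y_0=P,Y_1,\dots,Y_g$ with $\sum_{j\ge0}M_jY_j=0$. Since $W_0$ has rank $e$, we can write $W_0=JT$ with $J=(I_e\ \ 0)$ and $T$ invertible. Put $Z_0=I$, and for $t>0$ define the self-adjoint matrices
\[
H_j=J^*Y_jJ+t\,TZ_j\tp T^*,\qquad 0\le j\le g.
\]
Then $H_0\succ0$ and
\[
\sum_{j\ge0}M_jJH_j=\Big(\sum_{j\ge0}M_jY_j\Big)J+t\,M(Z)[W_0]\,T^*=0.
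\]
Let $R=H_0^{1/2}$, $X_j=(R^{-1}H_jR^{-1})\tp$ and $W=JR$. Then $X\in\allh$, $M(X)[W]=0$ and $WW^*=P+tP_0$. Moreover, $L(X)$ is invertible exactly when $\sum_{j\ge0}A_j\otimes H_j\tp$ is. The determinant of the latter is a polynomial in $t$ with leading coefficient
\[
\det\big((I\otimes\overline T)\,L(Z)\,(I\otimes T\tp)\big)\ne0.
\]
So for all small $t>0$ we have both $X\in\Omega_L\subseteq\dom r$ and $\tr(QWW^*)<0$. This contradicts \eqref{e:value}, and hence (a) holds.
\end{proof}

\section{An algorithm and an example}\label{sec5}

Let $r=r^*$ be regular, with a minimal realization. By the proof of Theorem \ref{t:sos}, $r$ is positive if and only if some $D\in\mat{e\times d}$ solves the semidefinite program
\[
Q+\real(DM_0)\succeq0,\qquad \real(DM_j)=0\quad\text{for }j>0.
\]
Its matrix inequality has size $e\le d+1$, and any solution yields a sum of squares decomposition.

\begin{exa}
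Let $r=x_2(1+x_1^2)^{-1}x_2$, and let $e_1,\dots,e_4$ be the standard basis of $\kk^4$. Then $r=e_3^*L^{-1}e_4$, where
\[
L=\begin{pmatrix}1&x_1&0&-x_2\\-x_1&1&0&0\\-x_2&0&1&0\\0&0&0&1\end{pmatrix},\qquad
v=L^{-1}e_4=\begin{pmatrix}(1+x_1^2)^{-1}x_2\\x_1(1+x_1^2)^{-1}x_2\\r\\1\end{pmatrix}.
\]
We may take $w=v$, so that $M=L-e_4e_4^*$ and $Q=\real(e_4e_3^*)$. For $D=e_1e_1^*+e_2e_2^*-e_4e_3^*$ one finds $Q+\real(DM)=\diag(1,1,0,0)$. Hence $r=v_1^*v_1+v_2^*v_2$.
\end{exa}

\end{document}
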